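\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Vertex-Coloring Vertex-Weighting of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-{\it vertex-weighting} of a graph $G$ gives each vertex $v$ a
weight $w(v)\in\{1,\dots,k\}$. It is \emph{vertex-coloring} if the
neighborhood sums $c(u)=\sum_{v\in N(u)}w(v)$ form a proper coloring
of $G$. The Additive Coloring Conjecture, or lucky labeling
conjecture, of Czerwi\'nski, Grytczuk and \.Zelazny (2009) states that
$\chi(G)$ weights always suffice.

Do two weights suffice for bipartite graphs, or at least some fixed
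number of weights? We show that no fixed number does. For every
sufficiently large $k$, there is a $k$-connected bipartite graph on at
most $k^{40}$ vertices with no vertex-coloring $k$-vertex-weighting.
Thus the number of weights needed is not bounded by any function of
the chromatic number, and for bipartite graphs it can grow as a power
of the order.

We also give an explicit counterexample on $131$ vertices, disprove
the modular version of the conjecture, and show that for each $k\geq3$
it is NP-complete to decide whether $k$ weights suffice for a
bipartite graph.
\\[2mm]
\textbf{Keywords}: vertex-weighting; additive coloring; lucky
labeling; bipartite graph.\\[2mm]
{\bf AMS subject classification (2020)}: 05C15, 05C78.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N(v)$ for the neighborhood
of a vertex $v$, and $\Delta(G)$ and $\chi(G)$ for the maximum degree
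and the chromatic number of $G$. A bipartite graph with parts $U$ and
$W$ is written $G=(U,W)$. If $w$ is a function with values in an
abelian group and $S$ is a subset of its domain, then
$w(S)=\sum_{v\in S}w(v)$.

A $k$-{\it vertex-weighting} of $G$ is a map
$w:V(G)\to\{1,\dots,k\}$. It induces the coloring $c(u)=w(N(u))$, and
it is called {\it vertex-coloring} when this coloring is proper. Such
weightings are also known as {\it additive colorings} or {\it lucky
labelings}. The least $k$ for which one exists is the {\it additive
chromatic number} $\eta(G)$. The same terms are used when the weights
are taken from an abelian group.

The subject began with weights on edges, where the color of a vertex
is the sum over its incident edges. Karo\'nski, {\L}uczak and Thomason
\cite{KLT} conjectured that the weights $1,2,3$ suffice for every
graph without isolated edges, and verified this for $3$-colorable
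graphs. Lu, Yu and Zhang \cite{LYZ} studied the corresponding question
for $2$-colorable graphs and showed that the weights $1,2$ suffice for
every $3$-connected bipartite graph. Both arguments realize a
prescribed coloring by weights from a small abelian group. These
problems are now settled. Thomassen, Wu and Zhang \cite{TWZ}
determined the bipartite graphs that need a third weight, and Keusch
\cite{Ke} proved the 1-2-3 Conjecture.

For weights on vertices no absolute bound is possible, since
$\eta(K_n)=n$. Czerwi\'nski, Grytczuk and \.Zelazny \cite{CGZ}
proposed that as many weights as colors are enough.

\begin{conjecture}{\rm(Additive Coloring Conjecture)}\label{acc}
Every graph $G$ satisfies $\eta(G)\leq\chi(G)$.
\end{conjecture}

They proved that $\eta(G)\leq3$ for planar bipartite graphs. More
generally, $\eta(G)\leq d+1$ if $G$ is bipartite and has an
orientation with all indegrees at most $d$ (see \cite{BB}). Bartnicki
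\textit{et al.} \cite{BB} obtained the bound $468$ for planar graphs.
Sever\'in \cite{Se} confirmed the conjecture for split graphs and for
all graphs on at most ten vertices. For general graphs, Akbari
\textit{et al.} \cite{AGMZ} gave a bound quadratic in $\Delta(G)$,
which Koutsoutis and Koutsoutis \cite{KK} recently improved to
$\Delta(G)+1$. As emphasized in \cite{BB} and in Grytczuk's survey
\cite{Gr}, it was not even known whether $\eta$ is bounded on
bipartite graphs.

The group method has also been tried. Bartnicki \textit{et al.}
\cite{BB} showed that groups of order $\chi(G)$ do not always suffice,
and suggested that one more element does.

\begin{conjecture}\label{mod}
Every graph $G$ has a vertex-coloring weighting with values in
$\mathbb{Z}_{\chi(G)+1}$.
\end{conjecture}

In this paper, we disprove both conjectures and show that $\eta$ is
unbounded on bipartite graphs. Section 2 contains explicit
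constructions: a small counterexample to Conjecture \ref{acc},
bipartite graphs for which all abelian groups up to a given order
fail, and a way to pass from groups to integers. In Section 3, we
prove the main result: for every large $k$ there is a $k$-connected
bipartite graph $G$ with at most $k^{40}$ vertices and $\eta(G)>k$. In
particular, the theorem of Lu, Yu and Zhang has no analogue for vertex
weights, even if both the connectivity and the number of weights are
raised arbitrarily.

\section{Vertex-coloring $k$-vertex-weighting}

All our constructions start from a set of vertices whose own colors
are ignored. These vertices serve only to shift the colors of other
vertices. Since their weights are not known in advance, we attach many
copies of a gadget to them, so that some copy receives the shifts we
want. The case of two weights already shows the idea.

\begin{theorem}\label{small}
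There is a bipartite graph on $131$ vertices with no vertex-coloring
$2$-vertex-weighting.
\end{theorem}

\pf Start with six vertices $p_1,p_2,q_1,q_2,q_3,q_4$. Let $u$ be one
of them and let $S,T$ be sets of them. A {\it test} $(u,S,T)$ is a new
copy of $K_{2,3}$, with parts $X=\{x_1,x_2\}$ and
$Y=\{y_1,y_2,y_3\}$, in which $x_2$ is also joined to $u$, $y_2$ to
all of $S$, and $y_3$ to all of $T$. We add the following.

\begin{itemize}
\item[(i)] The $18$ tests $(p_i,S,S\cup S')$, where $i\in\{1,2\}$,
$\emptyset\neq S\subseteq\{q_1,q_2\}$ and
$\emptyset\neq S'\subseteq\{q_3,q_4\}$.
\item[(ii)] The $4$ tests $(q_j,\{p_1\},\{p_1,p_2\})$, where
$1\leq j\leq4$.
\item[(iii)] New sets $X_1,X_2,X_3$ of size two and $Y_1,Y_2,Y_3$ of
size three, with all edges between $X_i$ and $Y_j$ for $i\neq j$. In
each $X_i$, one vertex is joined to $p_1$. In each $Y_j$, one vertex
is joined to $q_1,q_2$ and another to $q_1,q_2,q_3,q_4$.
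\end{itemize}
The graph has $6+22\cdot5+15=131$ vertices. It is bipartite, with the
$p_i$ on one side and the $q_j$ on the other. Suppose that $w$ is a
vertex-coloring $2$-vertex-weighting.

No test can have $w(u)=1$, $w(S)=2$ and $w(T)=4$. Indeed, the colors
on $X$ would be $w(Y)$ and $w(Y)+1$, and those on $Y$ would be $w(X)$,
$w(X)+2$ and $w(X)+4$. As $-1\leq w(Y)-w(X)\leq4$, some color would
appear on both parts. Every set of two vertices has a subset of weight
$2$, so the tests in (i) force $w(p_1)=w(p_2)=2$. The tests in (ii)
then force $w(q_j)=2$ for all $j$.

Put $a_i=\sum_{j\neq i}w(Y_j)$ and $b_j=\sum_{i\neq j}w(X_i)$. Both
$a_1+a_2+a_3$ and $b_1+b_2+b_3$ are even, so neither triple consists
of three odd numbers. The six sets in (iii) are joined as a $6$-cycle,
and the parities therefore cannot alternate around it. Hence
$a_i\equiv b_j\pmod 2$ for some $i\neq j$. Since $6\leq a_i\leq12$ and
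$4\leq b_j\leq8$, we have $a_i-b_j\in\{-2,0,2,4,6,8\}$. The colors on
$X_i$ are $a_i,a_i+2$ and those on $Y_j$ are $b_j,b_j+4,b_j+8$. So two
adjacent vertices have the same color, a contradiction. \qed

\vspace{3mm}

To exclude more weights, we need a graph that plays the role of the
$6$-cycle for every small modulus. Consider an $N\times N$ board. A
{\it horizontal segment} is a nonempty run of consecutive cells in a
row, and a {\it vertical segment} is a nonempty run of consecutive
cells in a column. A single cell gives one segment of each kind. The
{\it segment graph} $H_N=(U,W)$ has the horizontal segments as $U$ and
the vertical segments as $W$, with $x\in U$ adjacent to $y\in W$ if
they share a cell. We have $|U|=|W|=N^2(N+1)/2\leq N^3$.

Take a weighting of $H_N$ with values in an abelian group, and fix a
row. For $0\leq j\leq N$, let $s_j$ be the total weight of the
vertical segments that meet the first $j$ cells of this row; thus
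$s_0=0$. A vertical segment meets the row in at most one cell.
Therefore the horizontal segment $x$ formed by the cells $i+1,\dots,j$
has color
\begin{equation}\label{prefix}
c(x)=s_j-s_i.
\end{equation}
We call $s_0,\dots,s_N$ the {\it partial sums} of the row. The same
holds for columns, with the two kinds of segments interchanged.

\begin{theorem}\label{group}
Let $\Gamma$ be an abelian group of order at most $k$, and let
$N=2k-1$. For every weighting of $H_N$ with values in $\Gamma$, there
is an edge $xy$ with $c(x)=c(y)=0$.
\end{theorem}

\pf Call the $j$th cell of a row {\it new for its row} if
$s_j\notin\{s_0,\dots,s_{j-1}\}$, and define {\it new for its column}
in the same way. Each row and each column has at most $k-1$ new cells.
Since $2(k-1)N<N^2$, some cell is new neither for its row nor for its
column. By (\ref{prefix}), it is the last cell of a horizontal segment
of color $0$ and of a vertical segment of color $0$. These two
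segments are adjacent. \qed

\vspace{3mm}

In particular, $H_5$ is a counterexample to Conjecture \ref{mod}. The
conjecture remains false if $\mathbb{Z}_{\chi(G)+1}$ is replaced by
any abelian group whose order is bounded in terms of $\chi(G)$.

\vspace{3mm}

\textbf{Remark:} The examples of Bartnicki \textit{et al.} \cite{BB}
for groups of order $\chi(G)$ already use a neighborhood that is the
disjoint union of two others to force the color $0$. In $H_N$ such
relations hold along every row and every column. This lets us apply
the classical partial-sum argument for zero-sum subsequences on both
sides of the graph at once.

\vspace{3mm}

Next we pass from groups to integers. Let $P$ and $Q$ be disjoint sets
of vertices. Let $\mathcal A=(A_1,\dots,A_m)$ be a sequence of subsets
of $P$, and $\mathcal B=(B_1,\dots,B_m)$ a sequence of subsets of $Q$.
The {\it gadget} $H_N(\mathcal A,\mathcal B)$ consists of new vertices
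$(v,i)$, where $v\in V(H_N)$ and $1\leq i\leq m$, with the following
edges:
\begin{itemize}
\item $(x,i)$ is joined to $(y,j)$ whenever $xy\in E(H_N)$;
\item for $x\in U$, the vertex $(x,i)$ is joined to all of $A_i$;
\item for $y\in W$, the vertex $(y,j)$ is joined to all of $B_j$.
\end{itemize}
The vertices of a gadget will have no other neighbors. Attaching any
number of gadgets gives a bipartite graph: one side contains $Q$ and
the copies of $U$, and the other contains $P$ and the copies of $W$.

A $k$-vertex-weighting $w$ defines, for each gadget, a weighting
$\bar w(v)=\sum_{i=1}^m w(v,i)$ of $H_N$. If $\bar c$ is the coloring
of $H_N$ induced by $\bar w$, then $0\leq\bar c\leq kmN^3$, and for
$x\in U$ and $y\in W$ we have
\begin{equation}\label{shift}
c(x,i)=\bar c(x)+w(A_i),\qquad c(y,j)=\bar c(y)+w(B_j).
\end{equation}
The range of $\bar c(x)-\bar c(y)$ grows only linearly in $m$, whereas
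there are $m^2$ differences $w(B_j)-w(A_i)$ available to match it.
This is the basis of the next theorem.

\begin{theorem}\label{transfer}
Fix positive integers $k$ and $h$. Given a finite set $S$ and a
nonempty family $\mathcal F$ of subsets of $S$, each of size at most
$h$, one can construct in polynomial time a bipartite graph $G$ for
which the following are equivalent:

$(1)$ $G$ admits a vertex-coloring $k$-vertex-weighting;

$(2)$ for some $r\in\{1,\dots,k\}$ there is a map
$z:S\to\mathbb{Z}_r$ with $z(F)\neq0$ for every $F\in\mathcal F$.
\end{theorem}

\pf Let $N=2k-1$. Choose a multiple $m$ of $k!$ with $m>2k(N^3+h)$,
and put $R=km(N^3+h)$. Then $2R\leq m(m-1)$. Take sets $P$ and $Q$ of
$k^2m^2$ vertices each, disjoint from each other and from $S$. For
every $F\in\mathcal F$, all $A_1,\dots,A_m\subseteq P$ and all
$B_1,\dots,B_m\subseteq Q$, attach the gadget
\[
H_N\big((A_1\cup F,\dots,A_m\cup F),(B_1,\dots,B_m)\big)
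\]
to the sets $P\cup S$ and $Q$. Let $D$ be the largest degree of a
gadget vertex, and add $kD+1$ pendant vertices at each vertex of
$P\cup Q\cup S$. This is the graph $G$. For fixed $k$ and $h$, it has
size $O(|S|+|\mathcal F|)$.

Assume (2). Give each $v\in S$ the weight in $\{1,\dots,r\}$ that
represents $z(v)$, and give every other vertex the weight $r$. In a
gadget belonging to $F$, the copies of $U$ have color
$z(F)\neq0$ modulo $r$, and the copies of $W$ have color $0$ modulo
$r$. Each vertex of $P\cup Q\cup S$ has color greater than $kD$, while
its neighbors have color at most $kD$. So (1) holds.

Conversely, let $w$ be a vertex-coloring $k$-vertex-weighting. Some
weight $r$ occurs on at least $km^2$ vertices of $P$, and some weight
$r'$ on at least $km^2$ vertices of $Q$. For $1\leq i,j\leq m$, let
$A_i$ consist of $R+i$ vertices of $P$ of weight $r$, and let $B_j$
consist of $rmj/r'$ vertices of $Q$ of weight $r'$. These sizes are
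integers not exceeding $km^2$, and
\[
w(A_i)=r(R+i),\qquad w(B_j)=rmj .
\]

Suppose that $r$ divides $w(F)$ for some $F\in\mathcal F$. Consider
the gadget belonging to $F$ and these sets $A_i,B_j$. Theorem
\ref{group}, applied to $\bar w$ modulo $r$, gives an edge $xy$ of
$H_N$, with $x\in U$, such that $r$ divides both $\bar c(x)$ and
$\bar c(y)$. Hence
\[
\bar c(x)+w(F)-\bar c(y)=rd
\]
for an integer $d$ with $|d|\leq R$. As $0\leq R+d\leq m(m-1)$, there
are $i,j\in\{1,\dots,m\}$ with $R+d+i=mj$. By (\ref{shift}),
\[
c(x,i)-c(y,j)=rd+r(R+i)-rmj=0,
\]
although $(x,i)$ and $(y,j)$ are adjacent. This contradiction shows
that the restriction of $w$ to $S$, taken modulo $r$, satisfies (2).
\qed

\vspace{3mm}

Condition (2) fails for $\mathcal F=\{\emptyset\}$, which gives the
following.

\begin{coro}\label{unbounded}
For every $k$ there is a bipartite graph $G$ with $\eta(G)>k$.
\end{coro}

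Ahadi \textit{et al.} \cite{ADKM} proved that computing $\eta$ is
NP-hard for planar graphs. Theorem \ref{transfer} shows that it is
also hard for bipartite graphs.

\begin{coro}\label{np}
For each fixed $k\geq3$, it is NP-complete to decide whether a
bipartite graph admits a vertex-coloring $k$-vertex-weighting.
\end{coro}

\pf The problem is clearly in NP. We reduce from $k$-colorability.
Given a graph $J$, let $S$ consist of elements $t_1,\dots,t_{k-1}$ and
two elements $v,v'$ for each $v\in V(J)$. Let $\mathcal F$ consist of
the sets
\begin{align*}
&\{t_i,\dots,t_j\} &&(1\leq i\leq j\leq k-1),\\
&\{t_1,\dots,t_j,v,v'\} &&(1\leq j\leq k-1,\ v\in V(J)),\\
&\{u,v'\} &&(uv\in E(J)).
\end{align*}
They have size at most $k+1$. Suppose that $r$ and $z$ satisfy
condition (2) of Theorem \ref{transfer}. By the sets of the first
kind, the $k$ sums $z(\{t_1,\dots,t_j\})$, $0\leq j\leq k-1$, are
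distinct. So $r=k$, and the sums with $j\geq1$ take all nonzero
values. The sets of the second kind now force $z(v')=-z(v)$, and those
of the third kind show that $z$ properly colors $J$. Conversely, a
proper coloring $z:V(J)\to\mathbb{Z}_k$ extends to a map satisfying
(2) by $z(v')=-z(v)$ and $z(t_i)=1$. \qed

\section{$k$-connected bipartite graphs}

The graphs of Corollary \ref{unbounded} are very large, because we
find vertices of equal weight by trying all subsets of $P$ and $Q$. To
obtain graphs of polynomial order, we use only runs of consecutive
vertices. The differences of their weights need not cover all the
multiples of a small integer. We therefore replace these multiples by
the differences that occur often, and prove an analogue of Theorem
\ref{group} for them.

Throughout this section $k$ is sufficiently large, and
\[
N=8k,\quad M=k^{22},\quad \ell=k^{14},\quad
g=\lceil50\ln k\rceil,\quad m=g\ell,\quad R=kmN^3 .
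\]
Thus $R=512gk^{18}=O(k^{18}\log k)$. In particular,
\begin{equation}\label{sizes}
k^2\leq R\qquad\mbox{and}\qquad 8R\leq\frac{M}{2^{10}k^3}.
\end{equation}

Let $P=\{p_1,\dots,p_M\}$ and $Q=\{q_1,\dots,q_M\}$. An {\it interval}
of $P$ is a set $\{p_i,p_{i+1},\dots,p_j\}$ with at least $k$
elements, and intervals of $Q$ are defined likewise. Each of $P$ and
$Q$ has $\Omega=\binom{M-k+2}{2}$ intervals, where
$M^2/4\leq\Omega\leq M^2$.

Given $w:P\cup Q\to\{1,\dots,k\}$, we call an integer $t$ {\it popular
for $w$} if there are at least $M^3/k^6$ pairs $(A,B)$ such that $A$
is an interval of $P$, $B$ is an interval of $Q$, and $w(B)-w(A)=t$.

The following lemma is the main step. In its proof, the repetition of
a partial sum is replaced by a large overlap between two translates of
a dense set, as in the proof of the Poincar\'e recurrence theorem.

\begin{lemma}\label{popular}
Let $w:P\cup Q\to\{1,\dots,k\}$. Let $\bar w$ be a weighting of $H_N$
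by nonnegative integers whose induced coloring $\bar c$ is at most $R$
everywhere. Then $H_N$ has an edge $xy$, with $x\in U$ and $y\in W$,
such that $\bar c(x)-\bar c(y)$ is popular for $w$.
\end{lemma}

\pf Put
\[
\Sigma_P=\{w(\{p_1,\dots,p_i\}):1\leq i\leq M\},\qquad
\Sigma_Q=\{w(\{q_1,\dots,q_i\}):1\leq i\leq M\}.
\]
Each is a set of $M$ integers in $[1,kM]$.

Fix a row, and let $s_0,\dots,s_N$ be its partial sums with respect to
$\bar w$. Since $s_N$ is the color of the whole row, we have
$0=s_0\leq\dots\leq s_N\leq R$. The translates $T_j=s_j+\Sigma_P$
therefore lie in $[1,2kM]$. Call the $j$th cell {\it new for its row}
if
\[
|T_j\setminus(T_0\cup\dots\cup T_{j-1})|>M/2 .
\]
The sets on the left are pairwise disjoint, so each row has fewer than
$4k$ new cells. Define {\it new for its column} in the same way, using
$\Sigma_Q$. As $2\cdot4k\cdot N=N^2$, some cell is new neither for its
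row nor for its column.

Suppose that this cell is the $j$th cell of its row. At least $M/2$
elements of $T_j$ lie in $T_0\cup\dots\cup T_{j-1}$. Hence for some
$i<j$ the set $C=T_i\cap T_j$ satisfies
\[
|C|\geq\frac{M}{2N}=\frac{M}{16k}.
\]
Let $x$ be the horizontal segment formed by the cells $i+1,\dots,j$.
By (\ref{prefix}), $\bar c(x)=s_j-s_i$.

Let $a,a'\in C$ with $a'-a\geq2R$. Both $a-s_i$ and $a'-s_j$ belong to
$\Sigma_P$, and
\[
(a'-s_j)-(a-s_i)=a'-a-\bar c(x)\geq R\geq k^2 .
\]
Let $A$ be the difference of the two initial parts of $P$ that have
weights $a'-s_j$ and $a-s_i$. Its weight is at least $k^2$, so it has
at least $k$ elements. Thus $A$ is an interval, and
\[
\bar c(x)+w(A)=a'-a .
\]
Distinct pairs $(a,a')$ give distinct intervals $A$.

The same argument in the column gives a vertical segment $y$ through
the chosen cell and a set $C'\subseteq[1,2kM]$ with
$|C'|\geq M/(16k)$. To the pairs $b,b'\in C'$ with $b'-b\geq2R$ it
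assigns distinct intervals $B$ of $Q$ with $\bar c(y)+w(B)=b'-b$.

The segments $x$ and $y$ share a cell, so $xy$ is an edge. Whenever
$a'-a=b'-b$, the associated intervals satisfy
$w(B)-w(A)=\bar c(x)-\bar c(y)$. It remains to prove the following.

\vspace{2mm}

{\it Claim. There are at least $M^3/k^6$ quadruples $(a,a',b,b')$ with
$a,a'\in C$, $b,b'\in C'$ and $a'-a=b'-b\geq2R$.}

\vspace{2mm}

For each of the $4kM$ integers $d$ with $-2kM<d\leq2kM$, put
$C_d=\{a\in C:a-d\in C'\}$ and $n_d=|C_d|$. Then
$\sum_dn_d=|C||C'|$. By (\ref{sizes}), the average $\nu$ of the
numbers $n_d$ satisfies
\[
\nu=\frac{|C||C'|}{4kM}\geq\frac{M}{2^{10}k^3}\geq8R .
\]
Fewer than $4R$ integers are at distance less than $2R$ from a given
integer. Hence $C_d$ contains at least $n_d(n_d-4R)/2$ pairs $(a,a')$
with $a'-a\geq2R$. Each gives a quadruple $(a,a',a-d,a'-d)$ of the
required kind, and all these quadruples are distinct. By convexity,
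their number is at least
\[
4kM\cdot\frac{\nu(\nu-4R)}{2}\geq kM\nu^2
\geq\frac{M^3}{2^{20}k^5}\geq\frac{M^3}{k^6}.
\]
This proves the claim and the lemma. \qed

\vspace{3mm}

We cannot use all intervals in one gadget, since its colors $\bar c$
would then exceed $R$. The next lemma shows that $m$ random intervals
on each side are enough.

Let $\mathcal A=(A_1,\dots,A_m)$ and $\mathcal B=(B_1,\dots,B_m)$ be
sequences of intervals of $P$ and of $Q$, respectively. We say that
$(\mathcal A,\mathcal B)$ {\it covers} $w$ if every $t\in[-R,R]$ that
is popular for $w$ equals $w(B_j)-w(A_i)$ for some $i$ and $j$.

\begin{lemma}\label{sample}
Fix $w:P\cup Q\to\{1,\dots,k\}$. If the $2m$ intervals in $\mathcal A$
and $\mathcal B$ are chosen independently and uniformly at random,
then $(\mathcal A,\mathcal B)$ covers $w$ with probability at least
$1/2$.
\end{lemma}

\pf Fix a popular integer $t$, and let $E_{ij}$ be the event that
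$w(B_j)-w(A_i)=t$. Then
\[
\Pr(E_{ij})\geq\frac{M^3}{k^6\Omega^2}\geq\frac{1}{k^6M}
=\frac1{\ell^2}.
\]
Let $X$ be the number of events $E_{ij}$ with $1\leq i,j\leq\ell$ that
occur. Its expectation $\mu$ is at least $1$.

The events $E_{ij}$ and $E_{i'j'}$ are independent if $i\neq i'$ and
$j\neq j'$. Since the weights are positive, an interval is determined
by its first vertex and its weight. So at most $M$ intervals of $P$,
and at most $M$ intervals of $Q$, have any given weight. Consequently,
if exactly one of $i=i'$ and $j=j'$ holds, then
$\Pr(E_{i'j'}\mid E_{ij})\leq M/\Omega\leq4/M$. As $8\ell\leq M$, we
obtain
\[
\mathbb{E}(X^2)\leq\mu^2+\mu+2\ell\cdot\frac4M\cdot\mu
\leq\mu^2+2\mu\leq3\mu^2 .
\]
By the Cauchy--Schwarz inequality,
$\Pr(X>0)\geq\mu^2/\mathbb{E}(X^2)\geq1/3$.

Split $\{1,\dots,m\}$ into $g$ sets of size $\ell$. The estimate
applies to each of them, and the $g$ trials are independent. Thus the
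probability that no $E_{ij}$ occurs is at most
$(2/3)^g\leq k^{-20}$. Summing over the popular integers in $[-R,R]$,
we find that $(\mathcal A,\mathcal B)$ fails to cover $w$ with
probability at most $(2R+1)k^{-20}\leq1/2$. \qed

\vspace{3mm}

We can now prove the main result.

\begin{theorem}\label{main}
For every sufficiently large $k$, there is a $k$-connected bipartite
graph with at most $k^{40}$ vertices that admits no vertex-coloring
$k$-vertex-weighting.
\end{theorem}

\pf Let $L=\lfloor2M\log_2k\rfloor+1$, and choose $L$ independent
random pairs $(\mathcal A,\mathcal B)$ as in Lemma \ref{sample}. There
are $k^{2M}$ maps from $P\cup Q$ to $\{1,\dots,k\}$. The probability
that one of them is covered by none of the pairs is at most
$k^{2M}2^{-L}<1$. So we can fix $L$ pairs such that every map is
covered by at least one of them.

Let $G$ be obtained from the complete bipartite graph with parts $P$
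and $Q$ by attaching the gadget $H_N(\mathcal A,\mathcal B)$ for each
of these pairs. Then $G$ is bipartite, and
\[
|V(G)|\leq2M+2LmN^3=O(k^{39}\log^2k),
\]
which is at most $k^{40}$. The subgraph on $P\cup Q$ is $k$-connected.
Every other vertex is joined to an interval, so it has at least $k$
neighbors in $P\cup Q$. Hence $G$ is $k$-connected.

Let $w$ be any $k$-vertex-weighting of $G$. Choose a gadget whose pair
$(\mathcal A,\mathcal B)$ covers the restriction of $w$ to $P\cup Q$.
The associated coloring $\bar c$ of $H_N$ takes its values in $[0,R]$.
By Lemma \ref{popular}, there is an edge $xy$ of $H_N$, with $x\in U$,
such that $t=\bar c(x)-\bar c(y)$ is popular. Since $|t|\leq R$, there
are $i$ and $j$ with $w(B_j)-w(A_i)=t$. By (\ref{shift}), the adjacent
vertices $(x,i)$ and $(y,j)$ have the same color. So $w$ is not
vertex-coloring. \qed

\vspace{3mm}

The proof does not use the colors on $P\cup Q$, so we may add any
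number of new vertices joined to all of $P$. Taking
$k=\lfloor n^{1/40}\rfloor$ gives the following.

\begin{coro}\label{order}
For every sufficiently large $n$, there is a bipartite graph $G$ on
$n$ vertices with $\eta(G)>n^{1/40}$.
\end{coro}

\section{Conclusions}

We have shown that the additive chromatic number is not bounded by any
function of the chromatic number, even for highly connected graphs.
The same is true of the least order of an abelian group that gives a
vertex-coloring weighting.

By Corollary \ref{order} and the bound $\eta(G)\leq\Delta(G)+1$ of
\cite{KK}, the largest value of $\eta$ on bipartite graphs of order
$n$ lies between $n^{1/40}$ and $n$ for large $n$. We have not
optimized the exponent $1/40$, and its correct value is open. Our
graphs contain many $4$-cycles, and we do not know whether $\eta$ is
bounded on bipartite graphs of large girth. The constructions also
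leave Conjecture \ref{acc} undecided for planar graphs.

\end{document}
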